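\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Sph{\mathbb{S}}
\newcommand\ii{\mathrm{i}}
\newcommand\step{\mathsf{S}}
\newcommand\dec{\mathsf{dec}}
\newcommand\code{\mathsf{code}}
\newcommand\Aff{\mathrm{Aff}_b}

\title{A real-time simulation of Turing machines on a compact domain using polynomial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth maps of a disc simulate Turing machines in real time, and so do analytic maps of unbounded domains. Moore conjectured in 1998 that analyticity and compactness together forbid simulation. The published counterexamples slow the machine down by an unbounded factor. We prove that no slowdown is needed. Every one-tape Turing machine is simulated, at one step per period and on all tapes, finite or not, by a time-periodic polynomial Ordinary Differential Equation (ODE) on a closed ball of $\R^6$. Tapes are encoded by radix expansions, and the coefficients can be taken rational.

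It follows that $T$ steps of a multitape machine cost time and length $O(T)$ for a bounded polynomial ODE. We also deduce that no algorithm approximates the topological entropy of polynomial vector fields with rational coefficients on a fixed closed manifold. This answers, for these systems, a question of Milnor.

The construction uses linear ODEs along a function, which resemble the discrete ones of Bournez and Durand. We let that function take complex values. The effect of an instruction on the tape then depends only on the homotopy class of a path, so that an approximate control performs exact operations.
\end{abstract}

\section{Introduction}

A basic question about analog models is whether a physical system can carry out arbitrary computations, and at what cost. To make it precise, one fixes a class of dynamical systems and asks if its members simulate Turing machines. Physics suggests two requirements: the state should remain \emph{bounded}, and the law of evolution should be \emph{analytic}, or even polynomial. Computer science suggests a third: the simulation should run in \emph{real time}, each step of the machine taking the same amount of time.

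Any two of these requirements are known to be compatible. Piecewise affine maps and $C^\infty$ maps of a compact planar domain simulate Turing machines in real time \cite{Moo90,Moo91,KCG94}. Analytic maps and polynomial Ordinary Differential Equations (ODEs) do so with unbounded variables \cite{KM99,GCB08}. Moore \cite{Moo98} conjectured that no analytic map of a compact finite-dimensional space simulates a Turing machine through reasonable encodings. If no constraint is put on time, this is false, as shown by Cardona, Miranda and Peralta-Salas \cite{CMP22}. In their system, however, the duration of a step grows without bound. The comparison with the smooth case was thus left open: can an analytic system on a compact domain keep pace with a Turing machine?

We show in this article that it can. For every Turing machine, we build a polynomial ODE on a compact domain whose state at time $2\pi n$ encodes the $n$th configuration (Theorem~\ref{th:main}). The input is an affine image of the radix expansions of the two halves of the tape. Configurations are read through an explicit function that does not depend on the transition table. Moore's conjecture therefore fails in real time as well.

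The simulation is valid on the compact set of \emph{all} configurations, infinite ones included. This gives access to global invariants of the dynamics. As an illustration, we prove that the topological entropy of polynomial vector fields is not computable (Theorem~\ref{th:entropy}).

\paragraph*{Derivation along a function and monodromy}
Bournez and Durand \cite{BD23} characterize polynomial time by discrete ODEs that have two features:
\begin{itemize}
\item the derivative is taken along a function $\mathcal L$, so that the data move only when $\mathcal L$ moves;
\item the equation is linear in the data, apart from sign tests that select what to do next.
\end{itemize}
Our construction has a similar division of labour in continuous time. The data $Y$ obey a linear equation along a function $z(t)$, and the tests only serve to steer $z$. The difficulty with analytic systems is that their tests are never exact. An error in a test normally passes into the number that stores the tape, where it destroys all but the first few symbols.

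The remedy is to take $z$ \emph{complex}. The final value of $Y$ then depends only on the endpoints of $z$ and on the way it has turned around the poles of the equation. We choose an equation for which one turn divides the stored number by the radix and another adds $1$ to it. The steering can be approximated by a polynomial with a fixed finite accuracy, and yet the tape is updated with no error at all.

\paragraph*{Related works on analog computations}
Radix encodings of stacks are those of \cite{Moo90,KCG94,SS95}. The sigmoidal networks of Kilian and Siegelmann \cite{KS96} are bounded and analytic, with an exponential slowdown. Bournez, Gra\c{c}a and Pouly \cite{BGP17} characterize polynomial time by polynomial ODEs whose solutions have polynomial length; their variables are not bounded by a constant. The system of \cite{CMP22} is obtained by compactifying an unbounded polynomial ODE and slowing it down near infinity. As in \cite{GCB08,CR24}, a configuration will be represented by a set of points; single points suffice for bijective machines (Corollary~\ref{cor:conj}). Recent work on polynomial dynamics includes characterizations of complexity classes \cite{Bou26} and the undecidability of stability \cite{Kor26,SLL26} and of positivity \cite{Moos26}.

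The monodromy of linear differential equations is classical. The idea of obtaining exact discrete behaviour from homotopy classes of paths appears in Brockett's realizations of finite automata \cite{Bro94}, and in topological quantum computation \cite{Kit03}. We are not aware of an earlier use of it to maintain an unbounded tape in a bounded analytic system.

\paragraph*{Related works on entropy}
Milnor \cite{Mil02} asked whether the entropy of an explicitly given dynamical system can be computed to a prescribed accuracy. The answer is negative for cellular automata \cite{HKC92} and for piecewise affine maps \cite{Koi01}. We know of no earlier answer for polynomial systems with rational coefficients. Our reduction starts from the immortality problem, following \cite{BBKPT01,Koi01}. It says nothing about low-dimensional families such as H\'enon maps.

\paragraph*{How to read the paper}
\begin{itemize}
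\item Section~\ref{sec:machines} is standard in analog computation, and a reader from that field needs only its notation.
\item Section~\ref{sec:along} uses nothing beyond elementary complex analysis. What is needed later is gathered in Lemma~\ref{lem:tours}.
\end{itemize}
The central new step is Theorem~\ref{th:pwa}.

\paragraph*{Structure of the paper}
Section~\ref{sec:machines} turns machines into piecewise affine maps. Section~\ref{sec:along} introduces the linear equation that stores the tape. Section~\ref{sec:programming} explains how to program with it, first on examples and then in general. The simulation theorem and its first consequences are in Section~\ref{sec:main}. Section~\ref{sec:entropy} deals with entropy, and Section~\ref{sec:discussion} with the questions that remain.

\section{Machines and piecewise affine maps: a quick review}
\label{sec:machines}

\subsection{Stack machines}

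\begin{definition}[Stack machine]
A machine with $k$ stacks over a finite alphabet $\Sigma$ is a finite set of rules $u\to v$, where $u=(u_1,\dots,u_k)$ and $v=(v_1,\dots,v_k)$ are tuples of finite words. For any two distinct rules $u\to v$ and $u'\to v'$, there must be an index $j$ such that neither of $u_j,u'_j$ is a prefix of the other.

A configuration is a $k$-tuple of finite or infinite words. If $C=(u_1w_1,\dots,u_kw_k)$ for some rule $u\to v$, its successor is $\step(C)=(v_1w_1,\dots,v_kw_k)$. Otherwise $\step(C)$ is undefined.
\end{definition}

\begin{example}[Turing machines]\label{ex:tm}
Consider a one-tape Turing machine with states $Q$ and tape alphabet $\Gamma$, and let $\Sigma=Q\sqcup\Gamma$. When the state is $q$, the tape is $\cdots a_{-1}a_0a_1\cdots$ and the head is on $a_0$, we write the configuration as $(qa_0a_1\cdots,\ a_{-1}a_{-2}\cdots)$. A transition that reads $a$ in state $q$, writes $a'$ and enters state $q'$ gives, for each $c\in\Gamma$, the rule
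\begin{equation}\label{eq:rules}
(qa,\,c)\to(q',\,a'c)\quad\text{(right move)}
\qquad\text{or}\qquad
(qa,\,c)\to(q'ca',\,\varepsilon)\quad\text{(left move)}.
\end{equation}
In the same way, a machine with $r$ tapes is a machine with $2r$ stacks, step for step.

Two optional additions are convenient. Rules $u\to u$ make the halting configurations fixed. To work with finite words, one ends each stack with a new symbol $\#$, and adds rules that treat $\#$ as a blank followed by $\#$.
\end{example}

\subsection{Radix encodings}

We write $\Delta_r$ for the closed disc of radius $r$ centred at $0$ in $\C$, and $\D$ for the open unit disc.

Fix a real number $b>3|\Sigma|$, the \emph{radix}. Give the letters distinct digits $d(a)\in\{0,3,\dots,3(|\Sigma|-1)\}$, and set
\[
h_a(y)=\frac{y+d(a)}{b},\qquad h_{a_1\cdots a_n}=h_{a_1}\circ\dots\circ h_{a_n}.
\]
The discs $h_a(\Delta_1)$ are pairwise disjoint and contained in $\D$. For a finite word $w$, let $[w]=h_w(\Delta_1)$. For an infinite word $w=a_1a_2\cdots$, let $[w]$ be the intersection of the discs of its prefixes. It consists of the single point $\sum_n d(a_n)b^{-n}$, with which we identify it. For a tuple of words, let $[(w_1,\dots,w_k)]=[w_1]\times\dots\times[w_k]\subseteq\Delta_1^k$.

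\begin{definition}[The group $\Aff$]
We denote by $\Aff$ the group of affine maps of $\C^k$ generated by the $2k$ operations $y_j\mapsto y_j/b$ and $y_j\mapsto y_j+1$, each of which leaves the other coordinates unchanged.
\end{definition}

\begin{lemma}[The map of a machine]\label{lem:f}
The sets $[u]$, for the rules $u\to v$ of a stack machine, are pairwise disjoint. Let $K$ be their union. There is a map $f:K\to\Delta_1^k$ that agrees on each $[u]$ with an element of $\Aff$, and such that $[C]\subseteq K$ and $f([C])=[\step(C)]$ whenever $\step(C)$ is defined.
\end{lemma}

\begin{proof}
Two words neither of which is a prefix of the other have disjoint discs. On $[u]$, let the $j$th coordinate of $f(y)$ be $h_{v_j}(h_{u_j}^{-1}(y_j))$. This map belongs to $\Aff$ because the digits are integers. It sends $[u_jw_j]=h_{u_j}([w_j])$ onto $[v_jw_j]$.
\end{proof}

\begin{remark}[The obstacle]\label{rq:obstacle}
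Take a one-tape machine with $|\Gamma|\ge2$. The infinite configurations to which a given rule applies are encoded by a product of two Cantor sets in $\R^2$. A real-analytic function on a connected open set that vanishes on such a product is zero, as one sees by treating the two variables in turn. So an analytic map of the square cannot agree with $f$ on all encodings, unless all rules have the same affine map. Some slack in the representation is necessary. Ours will be one extra complex coordinate.
\end{remark}

\section{Linear ODEs along a complex function}
\label{sec:along}

\subsection{Derivation along a path}

In \cite{BD23}, the equation $\partial Y/\partial\mathcal L=H$ stands for $Y(t+1)-Y(t)=(\mathcal L(t+1)-\mathcal L(t))\cdot H$. We need its continuous counterpart. Paths are always piecewise $C^1$.

\begin{definition}[Linear ODE along a path]
Let $A_0,A_1$ be holomorphic on an open set $\Omega\subseteq\C$, and let $z:[t_0,t_1]\to\Omega$ be a path. A function $Y:[t_0,t_1]\to\C$ solves $\partial Y/\partial z=A_1(z)Y+A_0(z)$ \emph{along $z$} if
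\[
Y'(t)=z'(t)\cdot\big(A_1(z(t))\,Y(t)+A_0(z(t))\big).
\]
\end{definition}

\begin{lemma}[Solution along a path]\label{lem:continuation}
The value $Y(t_1)$ is obtained by analytic continuation, along $z$, of the local holomorphic solution that takes the value $Y(t_0)$ at $z(t_0)$. It depends only on $Y(t_0)$ and on the homotopy class of $z$ in $\Omega$ with fixed endpoints.
\end{lemma}

\begin{proof}
Since the equation is linear, a local solution extends to any disc contained in $\Omega$. It can therefore be continued along any path. By the chain rule, the value at $z(t)$ of this continuation solves the same initial value problem as $Y$, so it equals $Y(t)$. The second assertion is the monodromy theorem.
\end{proof}

\begin{remark}
If $z$ is confined to an interval, it undoes its work whenever it returns to its starting point. A bounded real function is thus of no use to us. A complex one can stay bounded and keep working forever.
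\end{remark}

\subsection{An equation for stacks}

Let $\kappa=(\ln b)/2\pi$, and let $p_j=1+j\ii$ for $1\le j\le k$. The $2k$ \emph{poles} $\pm p_j$ have pairwise distinct arguments and modulus at least $\sqrt2$. From now on $\Omega=\C\setminus\{\pm p_1,\dots,\pm p_k\}$, and we consider the system
\begin{equation}\label{eq:stack}
\frac{\partial Y_j}{\partial z}=\frac{\ii\kappa\,Y_j}{z-p_j}+\frac1{z+p_j}\qquad(1\le j\le k).
\end{equation}
In the variable $s=z/p_j$, the $j$th equation reads
\begin{equation}\label{eq:model}
\frac{dY}{ds}=\frac{\ii\kappa\,Y}{s-1}+\frac1{s+1}.
\end{equation}
Set
\[
E(s)=(1-s)^{\ii\kappa},\qquad
G(s)=-\sum_{n\ge1}\frac{1}{n-\ii\kappa}\Big(\frac{1-s}{2}\Big)^{n},\qquad
\tau=2\pi\ii\,2^{-\ii\kappa}.
\]
Here $E$ is the principal branch on the half-plane $\operatorname{Re}s<1$, and $G$ is holomorphic on the disc $|1-s|<2$. Both domains contain $\D$.

\begin{lemma}[Local solutions]\label{lem:local}
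The solutions of \eqref{eq:model} on $\D$ are the functions $G+\tau yE$ with $y\in\C$.
\end{lemma}

\begin{proof}
The function $E$ solves the homogeneous equation and does not vanish. Moreover,
\[
G'(s)-\frac{\ii\kappa\,G(s)}{s-1}
=\frac12\sum_{n\ge1}\frac{n-\ii\kappa}{n-\ii\kappa}\Big(\frac{1-s}{2}\Big)^{n-1}=\frac1{1+s}.\qedhere
\]
\end{proof}

The number stored in a stack will be the constant of integration $y$.

\begin{definition}[Chart and decoder]
For $\zeta\in\D$ and $y\in\C^k$, let
\[
\Psi(\zeta,y)=(\zeta,Y_1,\dots,Y_k),\qquad\text{where } Y_j=G(\zeta/p_j)+\tau\,y_j\,E(\zeta/p_j).
\]
This is a biholomorphism of $\D\times\C^k$ onto itself. Its inverse is $(z,Y)\mapsto(z,\dec(z,Y))$, with
\begin{equation}\label{eq:dec}
\dec(z,Y)_j=\frac{Y_j-G(z/p_j)}{\tau\,E(z/p_j)}.
\end{equation}
\end{definition}

\begin{definition}[Tour]
A \emph{tour} is a path $z:[t_0,t_1]\to\Omega$ with both endpoints in $\D$. Two tours are \emph{equivalent} if there is a homotopy between them in $\Omega$ during which the endpoints stay in $\D$. A tour \emph{performs} the map $g:\C^k\to\C^k$ if every solution $Y$ of \eqref{eq:stack} along it satisfies
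\[
\dec(z(t_1),Y(t_1))=g\big(\dec(z(t_0),Y(t_0))\big).
\]
\end{definition}

\begin{lemma}[Exactness]\label{lem:tours}\leavevmode
\begin{enumerate}
\item A tour contained in $\D$ performs the identity.
\item Equivalent tours perform the same map.
\item Every element of $\Aff$ is performed by some tour.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from Lemmas~\ref{lem:continuation} and~\ref{lem:local}. It shows that joining both ends of a tour to $0$ by segments does not change the map performed. Equivalent tours then become homotopic loops based at $0$, and the second item follows from Lemma~\ref{lem:continuation}.

Concatenating loops composes the maps, and reversing a loop inverts the map. So for the third item it is enough to treat the generators. Consider the loop that goes straight from $0$ towards the pole $\pm p_j$, turns once counterclockwise around it on a small circle, and comes back. It lies in a convex neighbourhood of the segment $[0,\pm p_j]$ that contains no other pole. Hence it leaves all coordinates other than $y_j$ unchanged. For $y_j$, we work in the variable $s$.
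\begin{itemize}
\item The loop around $s=1$ stays in the disc $|1-s|<2$, where $G$ is single-valued. It multiplies $E$ by $e^{2\pi\ii\cdot\ii\kappa}=1/b$. So it performs $y_j\mapsto y_j/b$.
\item The loop around $s=-1$ stays in the half-plane $\operatorname{Re}s<1$, where $E$ is single-valued. For a solution $Y$ of \eqref{eq:model}, the derivative of $Y/E$ is $1/((s+1)E(s))$, whose residue at $-1$ is $2^{-\ii\kappa}$. So $Y/E$ increases by $\tau$, and the loop performs $y_j\mapsto y_j+1$.\qedhere
\end{itemize}
\end{proof}

\section{Programming with paths}
\label{sec:programming}

\subsection{First examples}

\begin{example}[Push and pop]
To push the letter $a$ on stack $j$, turn $d(a)$ times around $-p_j$ and then once around $p_j$. This performs $y_j\mapsto h_a(y_j)$. To pop $a$, follow the same route backwards. The second trip need not retrace the first one accurately: as long as it passes on the same side of each pole, the former content of the stack is restored to the last digit.
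\end{example}

\begin{example}[Tests]
Suppose that we want to perform $g_1$ when $y\in K_1$ and $g_2$ when $y\in K_2$, where $K_1,K_2$ are disjoint compact sets. While $z$ is in $\D$, the value $y=\dec(z,Y)$ is constant and available. We use it to send $z$ near one of two points $e_1,e_2$ of $\D$. From then on, the position of $z$ remembers the outcome of the test. We stir the plane, without looking at $Y$, so that the points near $e_1$ and $e_2$ travel along tours performing $g_1$ and $g_2$. Finally we contract $z$ towards $0$.
\end{example}

\subsection{Piecewise affine maps by a complex change of time}

Write $x=(z,Y_1,\dots,Y_k)\in\C^{k+1}=\R^{2k+2}$, with Euclidean norm $|x|$. Let $\Pi(z)=\prod_j(z^2-p_j^2)$ and
\[
W(x)=\Pi(z)\cdot\Big(1,\ \frac{\ii\kappa Y_1}{z-p_1}+\frac1{z+p_1},\ \dots,\ \frac{\ii\kappa Y_k}{z-p_k}+\frac1{z+p_k}\Big).
\]
This is a polynomial vector field, and it depends only on $k$ and $b$. All our simulations have the form
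\begin{equation}\label{eq:system}
x'=(R^2-|x|^2)\;P(e^{\ii t},x)\;W(x).
\end{equation}
Here $R$ is a positive integer, and $P$ is a polynomial in the real and imaginary parts of its arguments, with coefficients in $\Q+\ii\Q$. In real coordinates, the right-hand side is a polynomial in $\cos t$, $\sin t$ and $x$ with coefficients in $\Q+\kappa\Q$.

Two properties hold whatever $P$ is. First, the field is a complex multiple of $W$. So \emph{$Y$ solves \eqref{eq:stack} along $z$}, as long as $z$ stays in $\Omega$. Second, the field vanishes on the boundary of the ball $B=\{|x|\le R\}$. So solutions starting in $B$ stay there for all real $t$, and the \emph{period map} $F:x(0)\mapsto x(2\pi)$ is a diffeomorphism of $B$. It is real-analytic on a neighbourhood of $B$, by analytic dependence on initial conditions.

\begin{theorem}[Realization of piecewise affine maps]\label{th:pwa}
Let $K_1,\dots,K_m\subseteq\Delta_1^k$ be pairwise disjoint compact sets with union $K$. Let $f:K\to\C^k$ agree on each $K_l$ with some $g_l\in\Aff$. For every small enough $\rho>0$, there are $R$ and $P$ such that $\Psi(\Delta_\rho\times\Delta_1^k)$ lies in the interior of $B$ and
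\begin{equation}\label{eq:skew}
F(\Psi(\zeta,y))=\Psi\big(\varphi(\zeta,y),\,f(y)\big)\qquad\text{for all }\zeta\in\Delta_\rho,\ y\in K.
\end{equation}
The function $\varphi$ is continuous, satisfies $|\varphi|<\rho/2$, and is $\frac12$-Lipschitz in $\zeta$.
\end{theorem}

\begin{proof}
We first steer $z$ by a smooth function, and then replace that function by a polynomial.

\emph{The tours.} Choose distinct points $e_1,\dots,e_m$ in $\Delta_{1/2}$. By Lemma~\ref{lem:tours}, there is a tour from $e_l$ to $e_l$ that performs $g_l$. After a small homotopy, it is polygonal and avoids the points $e_{l'}$ for $l'\ne l$. Choose pairwise disjoint closed intervals $I_1,\dots,I_m$ in $(2,4)$. By stopping at each vertex, parametrize the $l$th tour as a $C^\infty$ map $\gamma_l:[0,2\pi]\to\Omega$ that equals $e_l$ outside $I_l$.

At any time, at most one of the points $\gamma_l(t)$ is away from its base, so these points are distinct. We take any $\rho<1/4$ such that, at all times, they are more than $4\rho$ away from each other and from the poles.

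\emph{A smooth control.} Choose the following $C^\infty$ functions:
\begin{itemize}
\item $\chi_1,\chi_2\ge0$ on $\R$, of integral $1$, supported in $(0,2)$ and in $(4,6)$ respectively;
\item $\beta:\C\to[0,1]$, equal to $1$ on $\Delta_\rho$ and to $0$ outside $\Delta_{2\rho}$;
\item $e:\C^{k+1}\to\C$, equal to $e_l$ on $\Psi(\Delta_{3/4}\times K_l)$ for each $l$; these compact sets are disjoint.
\end{itemize}
Let $\mu=\ln(4/\rho)$ and, for $t\in[0,2\pi]$,
\[
\lambda(t,x)=\chi_1(t)\,e(x)+\sum_{l=1}^m\gamma_l'(t)\,\beta(z-\gamma_l(t))-\mu\,\chi_2(t)\,z.
\]
Since $\lambda$ vanishes for $t$ near $0$ and near $2\pi$, it is a smooth function of $(e^{\ii t},x)$. Consider, on $\Omega\times\C^k$, the system
\begin{equation}\label{eq:ideal}
x'=\lambda(t,x)\,W(x)/\Pi(z).
\end{equation}
It says that $z'=\lambda$ and that $Y$ solves \eqref{eq:stack} along $z$. Start it at $\Psi(\zeta,y)$, with $\zeta\in\Delta_\rho$ and $y\in K_l$. We claim that the first coordinate of the solution is
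\[
\bar z(t)=
\begin{cases}
\zeta+e_l\int_0^t\chi_1 & \text{for } 0\le t\le2,\\[2pt]
\zeta+\gamma_l(t) & \text{for } 2\le t\le4,\\[2pt]
(\zeta+e_l)\exp\big(-\mu\int_4^t\chi_2\big) & \text{for } 4\le t\le2\pi.
\end{cases}
\]
This path stays more than $\rho$ away from the poles, so \eqref{eq:stack} has a solution along it. It remains to check that $\bar z'=\lambda$ on the resulting curve. On $[0,2]$, the curve is $\Psi(\bar z(t),y)$ with $|\bar z(t)|\le3/4$, so $e$ takes the value $e_l$ on it. On $[2,4]$, we have $\beta(\bar z-\gamma_l)=1$ and $\beta(\bar z-\gamma_{l'})=0$ for $l'\neq l$. On $[4,2\pi]$, only the last term of $\lambda$ is present. This proves the claim.

Shrinking $\zeta$ to $0$ shows that the tour $\bar z$ is equivalent to $\gamma_l$. Its endpoint is $\frac\rho4(\zeta+e_l)$. This has modulus less than $\rho/4$, and its derivative in $\zeta$ has norm less than $1/16$.

\emph{A polynomial control.} As $(t,\zeta,y)$ ranges over $[0,2\pi]\times\Delta_\rho\times K$, the points $(e^{\ii t},x(t))$ of these solutions form a compact subset of $\Sph^1\times\Omega\times\C^k$. Let $\mathcal N$ be a compact neighbourhood of it in that space. Choose $R$ such that $|x|<R$ on $\mathcal N$ and on $\Psi(\Delta_\rho\times\Delta_1^k)$. The function
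\[
\frac{\lambda(t,x)}{(R^2-|x|^2)\,\Pi(z)}
\]
is smooth near $\mathcal N$. By the Weierstrass theorem, it is a limit on $\mathcal N$, in the $C^1$ norm, of polynomials $P$ with coefficients in $\Q+\ii\Q$. The corresponding fields \eqref{eq:system} tend to \eqref{eq:ideal} in that norm. Their solutions on $[0,2\pi]$ then converge as well, together with their derivatives with respect to the initial point, uniformly for $(\zeta,y)\in\Delta_\rho\times K$. We can thus fix $P$ such that the solution $x=(z,Y)$ of \eqref{eq:system} starting at $\Psi(\zeta,y)$ always satisfies
\begin{equation}\label{eq:close}
\max_{0\le t\le2\pi}|z(t)-\bar z(t)|<\frac\rho4,
\qquad
\Big\|\frac{\partial z(2\pi)}{\partial\zeta}\Big\|<\frac12,
\end{equation}
where the last derivative is the real Jacobian matrix.

\emph{Exactness.} Set $\varphi(\zeta,y)=z(2\pi)$. The stated properties of $\varphi$ follow from \eqref{eq:close} and the convexity of $\Delta_\rho$. The straight-line homotopy from $z$ to $\bar z$ avoids the poles and keeps the endpoints in $\D$. So $z$ is a tour equivalent to $\gamma_l$, and it performs $g_l$ by Lemma~\ref{lem:tours}. As $Y$ solves \eqref{eq:stack} along $z$, we get $\dec(x(2\pi))=g_l(y)$. This is \eqref{eq:skew}.
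\end{proof}

We shall need an effective version. It rests on two standard facts of computable analysis. The solution of a polynomial initial value problem is computable from its data, on its interval of existence \cite{GZB09}. A strict inequality between computable functions, required at every point of an effectively compact set, is semi-decidable \cite{Wei00}. Rational boxes and balls are effectively compact. This property is preserved by finite unions and products, by computable images, and by removing an open set defined by strict inequalities between computable functions.

\begin{lemma}[Effectivity]\label{lem:effective}
If $\kappa$ is rational and $f$ is the map of a stack machine, then a suitable rational $\rho$ and suitable $R$ and $P$ can be computed from $\kappa$ and the machine.
\end{lemma}

\begin{proof}
The rules give each $g_l$ as a word in the generators. From these words we compute polygonal tours with rational vertices, their parametrizations, and $\rho$. The path $\bar z$ is then computable. We enumerate the pairs $(R,P)$ and test in parallel whether $|x|<R$ on $\Psi(\Delta_\rho\times\Delta_1^k)$ and whether \eqref{eq:close} holds on $\Delta_\rho\times K$. These conditions are semi-decidable. Some pair satisfies them, and the last step of the previous proof uses nothing else.
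\end{proof}

\section{A real-time simulation of Turing machines}
\label{sec:main}

\subsection{The simulation theorem}

The set of \emph{codes} of a configuration $C$ is
\[
\code(C)=\Psi(\Delta_\rho\times[C])=\{(z,Y): |z|\le\rho,\ \dec(z,Y)\in[C]\}.
\]
Distinct configurations of a Turing machine have disjoint sets of codes, in either of the two presentations of Example~\ref{ex:tm}. We arrive at our main result.

\begin{theorem}[Real-time simulation on a ball]\label{th:main}
Consider a machine with $k$ stacks over $\Sigma$, and a radix $b>3|\Sigma|$. For every small enough $\rho>0$, there are a closed ball $B\subseteq\R^{2k+2}$ containing all codes and a polynomial ODE
\[
x'=p(\cos t,\sin t,x)
\]
leaving $B$ invariant, with the following property. For every configuration $C$ and every $n$ such that $\step^n(C)$ is defined,
\[
x(0)\in\code(C)\quad\Longrightarrow\quad x(2\pi n)\in\code(\step^n(C)).
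\]
The coefficients of $p$ are in $\Q+\kappa\Q$, where $\kappa=(\ln b)/2\pi$. In particular, they are rational when $b=e^{2\pi\kappa}$ with $\kappa$ an integer.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:pwa} to the map of Lemma~\ref{lem:f}. By \eqref{eq:skew}, $F(\code(C))\subseteq\code(\step(C))$. Since the equation is periodic, $x(2\pi n)=F^n(x(0))$.
\end{proof}

For a one-tape machine we have $k=2$, and the period map gives the following.

\begin{corollary}[Moore's conjecture fails in real time]\label{cor:moore}
For every one-tape Turing machine and every large enough integer $b$, there is an analytic diffeomorphism $F$ of a closed ball of $\R^6$ with the following property. Let $C$ be any configuration, with an arbitrary infinite tape, and let $(y_1,y_2)=[C]$ be its encoding in radix $b$. Then, as long as the machine runs,
\[
\dec\Big(F^n\big(0,\ G(0)+\tau y_1,\ G(0)+\tau y_2\big)\Big)=[\step^n(C)].
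\]
\end{corollary}

\begin{remark}[The encodings are reasonable]
Up to a fixed affine change of coordinates, the initial point is $(0,y_1,y_2)$. If the blank has digit $0$, then $y_1$ and $y_2$ are terminating expansions for every finite input. The decoder \eqref{eq:dec} is affine in $Y$ and depends only on $b$. No part of the computation is hidden in either map.
\end{remark}

\begin{remark}[Autonomous systems on closed manifolds]\label{rq:sphere}
Let $V(\omega,x)=P(\omega,x)W(x)$, and consider, with $\omega\in\C$ and $\eta\in\R$, the autonomous polynomial system
\begin{equation}\label{eq:sphere}
\omega'=\ii\omega,\qquad x'=\eta^2\,V(\omega,x),\qquad \eta'=-\eta\,\langle x,V(\omega,x)\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the real scalar product. It preserves $|\omega|^2$ and $|x|^2+\eta^2$. On the manifold $\Sph^1\times\Sph^{2k+2}$ given by $|\omega|=1$ and $|x|^2+\eta^2=R^2$, with time counted from an instant where $\omega=1$, the variable $x$ obeys \eqref{eq:system}. The field \eqref{eq:sphere} is also tangent to the sphere $|\omega|^2+|x|^2+\eta^2=R^2+1$. Hence every one-tape machine is simulated in real time by a polynomial vector field on $\Sph^8$.
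\end{remark}

\subsection{Two consequences}

The first consequence concerns length, which is the measure of complexity used in \cite{BGP17}. The polynomial overhead of that simulation becomes a constant factor.

\begin{corollary}[Linear time and linear length]\label{cor:length}
Let $L$ be decided in time $T(n)$ by a multitape Turing machine. There are an autonomous polynomial ODE with rational coefficients, a compact invariant set, and two disjoint compact subsets $\mathsf{Acc}$ and $\mathsf{Rej}$ of it, such that the following holds for every word $w$ of length $n\ge1$.
\begin{enumerate}
\item The codes of the initial configuration on $w$ contain a ball of radius $2^{-O(n)}$, and hence rational points of $O(n)$ bits.
\item Start from any of these codes, with the clock at $\omega=1$. At time $2\pi T(n)$ the solution is in $\mathsf{Acc}$ if $w\in L$, and in $\mathsf{Rej}$ otherwise. Its length up to that time is $O(T(n))$.
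\end{enumerate}
\end{corollary}

\begin{proof}
Use end markers and fixed halting configurations, as in Example~\ref{ex:tm}. Apply Theorem~\ref{th:main} with $\kappa$ a large enough integer, and add the equation $\omega'=\ii\omega$. The invariant set is $\Sph^1\times B$. For $\mathsf{Acc}$ and $\mathsf{Rej}$, take $\{1\}\times\Psi(\Delta_\rho\times[q]\times\Delta_1^{k-1})$, where $q$ is the accepting or the rejecting state.

For the initial configuration $C$, the set $[C]$ is a product of discs of radius at least $b^{-n-2}$. Since $\Psi^{-1}$ is Lipschitz on compact sets, the first item follows. The bound on the length holds because the speed is bounded on $\Sph^1\times B$.
\end{proof}

The second consequence is the analytic counterpart of Moore's smooth embedding of invertible generalized shifts \cite{Moo91}. Here each configuration is represented by a single point.

\begin{corollary}[Conjugacy]\label{cor:conj}
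Let $X$ be a set of configurations made of infinite words, closed in the product topology, and assume that $\step$ is a bijection of $X$. Then there is a homeomorphism $\Phi$ from $X$ onto a compact subset of $B$ such that $F\circ\Phi=\Phi\circ\step$ and $\dec(\Phi(C))=[C]$ for all $C\in X$.
\end{corollary}

\begin{proof}
The map $\step$ is a continuous bijection of the compact space $X$, hence a homeomorphism. To a continuous function $\zeta:X\to\Delta_\rho$, associate the function
\[
C\mapsto\varphi\big(\zeta(\step^{-1}C),\,[\step^{-1}C]\big).
\]
This operator is a $\frac12$-contraction for the sup norm. Let $\zeta$ be its fixed point, and set $\Phi(C)=\Psi(\zeta(C),[C])$. This map is continuous and injective, and \eqref{eq:skew} gives $F\circ\Phi=\Phi\circ\step$.
\end{proof}

Since $\rho$ is arbitrarily small, $\Phi$ can be made as close as we wish to the plain encoding $C\mapsto\Psi(0,[C])$. By Remark~\ref{rq:obstacle}, it cannot in general be equal to it.

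\section{The entropy of polynomial ODEs is not computable}
\label{sec:entropy}

\subsection{Entropy and immortality}

Consider a flow on a compact set $X\subseteq\R^D$. A set of points is $(T,\epsilon)$-separated if the orbits of any two of them are at distance at least $\epsilon$ at some time in $[0,T]$. If $N(T,\epsilon)$ is the largest size of such a set, the \emph{topological entropy} is
\[
h=\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\ln N(T,\epsilon).
\]
It equals the entropy of the time-one map. We use three classical properties; see \cite{Wal82} for background.
\begin{enumerate}
\item[(E1)] Multiplying a vector field by a constant $c>0$ multiplies its entropy by $c$.
\item[(E2)] If the field is $L$-Lipschitz on $X$, then $h\le DL$. Indeed, by Gr\"onwall's inequality, the points of a $(T,\epsilon)$-separated set are at least $\epsilon e^{-LT}$ apart.
\item[(E3)] If every orbit tends to a closed invariant set $X_0$, then $h$ is the entropy of the flow on $X_0$. Indeed, all invariant probability measures of the time-one map are then carried by $X_0$, and the variational principle applies.
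\end{enumerate}

A Turing machine is \emph{immortal} if it runs forever from some configuration, where the state is arbitrary and the tape may hold infinitely many non-blank symbols. Otherwise it is \emph{mortal}.

\begin{theorem}[Hooper \cite{Hoo66}]\label{th:hooper}
It is undecidable whether a given one-tape Turing machine is immortal.
\end{theorem}

In the rest of this section, a Turing machine is given by the rules \eqref{eq:rules} alone. Thus no rule applies to a halting configuration.

\begin{lemma}\label{lem:immortal}
If the map $f$ of Lemma~\ref{lem:f} has an infinite orbit in $K$, then the machine is immortal.
\end{lemma}

\begin{proof}
For $y\in\Delta_1$, let $\mathsf{word}(y)$ be the longest word $w$, finite or infinite, such that $y\in[w]$. It is well defined, because words of the same length have disjoint discs. We have $\mathsf{word}(h_u(y))=u\,\mathsf{word}(y)$. So applying $\mathsf{word}$ to each coordinate turns an infinite orbit of $f$ into an infinite run of the stack machine.

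In the first configuration of this run, a word may be finite, or may contain letters of $Q$ in the place of tape symbols. The run never reaches such a place, since no rule would apply. Putting blanks in all these places gives a configuration of the Turing machine from which it runs forever.
\end{proof}

\subsection{The reduction}

\begin{theorem}[Entropy is not computable]\label{th:entropy}
Let $X=(\Sph^1)^4\times\Sph^4\times\Sph^6$, a product of unit spheres. From a one-tape Turing machine, one can compute a polynomial vector field with rational coefficients, tangent to $X$, whose entropy on $X$ is at most $1$ if the machine is mortal and at least $2$ if it is immortal. Consequently, no algorithm computes the entropy of such fields with error less than $1/2$.
\end{theorem}

\begin{proof}
We attach to the simulation an alarm, which rings whenever the state fails to encode a running configuration. We then add a chaotic system that slows down irreversibly each time the alarm rings.

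\emph{The simulation.} Take an integer $\kappa$ with $b=e^{2\pi\kappa}>3|\Sigma|$. Compute $\rho$, $R$ and $P$ by Lemma~\ref{lem:effective}, and consider the system \eqref{eq:sphere} on $\Sph^1\times\Sph^6$. We rescale the spheres to radius $1$ at the very end, which keeps the coefficients rational and does not change the entropy.

Let $U$ be the open set of points $\Psi(\zeta,y)$ with $|\zeta|<\rho$ and $y$ in the interior of $K$. Infinite words are encoded in the interval $J=[0,3(|\Sigma|-1)/(b-1)]$, which is contained in $\D$. Let $K_0$ be the union of the sets $h_{u_1}(J)\times h_{u_2}(J)$ over all rules $u\to v$. Then $U_0=\Psi(\Delta_{\rho/2}\times K_0)$ is a compact subset of $U$. Define two compact subsets of $\Sph^1\times B$:
\[
Z_0=\{(e^{\ii t},x(t)) : |t|\le\pi,\ x\text{ solves \eqref{eq:system}},\ x(0)\in U_0\},
\qquad
Z_1=\{1\}\times(B\setminus U).
\]
They are disjoint, since the part of $Z_0$ above $\omega=1$ is $\{1\}\times U_0$. They have the following properties.
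\begin{itemize}
\item If the machine is immortal, some forward orbit stays in $Z_0$. Indeed, start from $\omega=1$ and $x=\Psi(0,[C])$, where the run from $C$ is infinite. By \eqref{eq:skew}, $x(2\pi n)\in U_0$ for all $n\ge0$.
\item If the machine is mortal, every orbit visits $Z_1$ at arbitrarily large times. Otherwise, from some time on, $x$ would be in $U$ whenever $\omega=1$. By \eqref{eq:skew}, the values of $\dec(x)$ at these times would form an infinite orbit of $f$ in $K$, contradicting Lemma~\ref{lem:immortal}.
\end{itemize}

\emph{The alarm.} There is a real polynomial $\alpha(\omega,x)$ with rational coefficients such that $|\alpha|<1/2$ on $Z_0$ and $\alpha>2$ on $Z_1$. Both sets are effectively compact, so we can find one by enumeration. Compute a bound $L\ge1$ for the absolute value of the time derivative of $\alpha$ on $\Sph^1\times B$, and an integer $\nu\ge1$ with $(3/2)^{2\nu}-1\ge4\pi L$. Add two angles $\theta$ and $\psi$, governed by
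\begin{equation}\label{eq:alarm}
\theta'=\alpha(\omega,x)^{2\nu}-\sin\theta,\qquad \psi'=\theta'\cdot\sin\psi.
\end{equation}
These equations are polynomial in the sines and cosines of the angles. We regard $\theta$ as a real number. The second equation is a derivation along $\theta$. Integrating it, we see that on each orbit either $\sin\psi$ is identically $0$, or
\begin{equation}\label{eq:cosh}
|\sin\psi|=1/\cosh(\theta-\theta_0)\qquad\text{for some constant }\theta_0.
\end{equation}

Since $\theta'\ge-\sin\theta$, the angle $\theta$ cannot cross a multiple of $2\pi$ downwards. After a visit to $Z_1$, we have $\alpha\ge3/2$ during a time $1/(2L)$, so $\theta$ increases by at least $2\pi$. Hence, if the machine is mortal, then $\theta\to+\infty$ and $\sin\psi\to0$ on every orbit.

If the machine is immortal, take the orbit that stays in $Z_0$, with $\theta(0)=0$ and $\psi(0)=\pi/2$. On it $0\le\alpha^{2\nu}\le1/4$, so $\theta$ stays in $[0,\pi/2]$. By \eqref{eq:cosh}, with $\theta_0=0$,
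\begin{equation}\label{eq:active}
\sin^2\psi\ge1/\cosh^2(\pi/2)>1/7\qquad\text{for all }t\ge0.
\end{equation}

\emph{The chaotic system.} Consider the machine with one stack and two letters that pops a letter at each step. By Theorem~\ref{th:main} with $\kappa=1$ and Remark~\ref{rq:sphere}, it is simulated by a fixed polynomial field $V_0$ with rational coefficients on $\Sph^1\times\Sph^4$. Codes of words with different first letters lie in two disjoint compact sets. So there is an $\epsilon>0$ such that, for every $n$, the flow of $V_0$ has a $(2\pi n,\epsilon)$-separated set of size $2^n$.

By (E2), we can compute an integer $H\ge1$ that bounds the entropy of the system in the variables $(\omega,x,\eta,\theta)$. Add a last variable $\xi\in\Sph^1\times\Sph^4$, with
\begin{equation}\label{eq:fibre}
\xi'=128\,H\,\sin^2\psi\cdot V_0(\xi).
\end{equation}
Equations \eqref{eq:sphere}, \eqref{eq:alarm} and \eqref{eq:fibre} define a polynomial field on $X$ with rational coefficients. Let $h$ be its entropy.

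If the machine is mortal, every orbit tends to the closed invariant set $\{\sin\psi=0\}$. On that set $\psi$ and $\xi$ are constant. By (E3), $h\le H$.

If the machine is immortal, fix the initial values of all variables other than $\xi$ as in \eqref{eq:active}. Then $\xi$ follows the flow of $V_0$, with a change of time that does not depend on $\xi(0)$ and has rate at least $128H/7$. This gives $(T,\epsilon)$-separated sets of size $2^n$ with $T=14\pi n/(128H)$. Therefore
\[
h\ge\frac{128\ln2}{14\pi}\,H>2H.
\]

We divide the field by $H$ and apply (E1). The last assertion of the theorem then follows from Theorem~\ref{th:hooper}.
\end{proof}

\section{Discussions and further works}
\label{sec:discussion}

Boundedness and analyticity, taken together, put no limit on the efficiency of simulation. The memory is one linear equation along a function, which depends only on the radix and the number of stacks. The program is a complex change of time.

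The two parts react differently to errors. The simulation survives any sufficiently small perturbation of the scalar factor $P$, even one that varies from period to period, since \eqref{eq:close} is an open condition. We claim no such tolerance for $W$. None can be expected, as a compact space holds only finitely many states that are distinguishable at a fixed precision.

We have not tried to minimize the dimension. Moore's smooth maps live in dimension $2$ and the map of Corollary~\ref{cor:moore} in dimension $6$, and we do not know the least dimension for analytic maps in real time. Our period maps are analytic but are not given by polynomials, and we do not know whether an iterated \emph{polynomial map} can simulate every machine in real time on a compact set. Finally, Theorem~\ref{th:entropy} excludes a uniform algorithm. It does not exhibit a single field with rational coefficients whose entropy is a non-computable number.

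\begin{thebibliography}{99}
\small

\bibitem{BBKPT01} V.~D. Blondel, O.~Bournez, P.~Koiran, C.~H. Papadimitriou and J.~N. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. \emph{Theoret. Comput. Sci.} 255, 2001.

\bibitem{Bou26} O.~Bournez. One polynomial field for every Euler step and the flow: polynomial dynamics for P and PSPACE. arXiv:2610.40025, 2026.

\bibitem{BD23} O.~Bournez and A.~Durand. A characterization of functions over the integers computable in polynomial time using discrete ordinary differential equations. \emph{Comput. Complexity} 32(2):7, 2023. arXiv:2209.12168.

\bibitem{BGP17} O.~Bournez, D.~S. Gra\c{c}a and A.~Pouly. Polynomial time corresponds to solutions of polynomial ordinary differential equations of polynomial length. \emph{J. ACM} 64, 2017.

\bibitem{Bro94} R.~W. Brockett. Dynamical systems and their associated automata. In \emph{Systems and Networks: Mathematical Theory and Applications}, Akademie Verlag, 1994.

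\bibitem{CMP22} R.~Cardona, E.~Miranda and D.~Peralta-Salas. Turing universality of the incompressible Euler equations and a conjecture of Moore. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{CR24} J.~Cotler and S.~Rezchikov. Computational dynamical systems. In \emph{Proc. FOCS}, 2024.

\bibitem{GCB08} D.~S. Gra\c{c}a, M.~L. Campagnolo and J.~Buescu. Computability with polynomial differential equations. \emph{Adv. in Appl. Math.} 40, 2008.

\bibitem{GZB09} D.~S. Gra\c{c}a, N.~Zhong and J.~Buescu. Computability, noncomputability and undecidability of maximal intervals of IVPs. \emph{Trans. Amer. Math. Soc.} 361, 2009.

\bibitem{Hoo66} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic} 31, 1966.

\bibitem{HKC92} L.~P. Hurd, J.~Kari and K.~Culik. The topological entropy of cellular automata is uncomputable. \emph{Ergodic Theory Dynam. Systems} 12, 1992.

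\bibitem{KS96} J.~Kilian and H.~T. Siegelmann. The dynamic universality of sigmoidal neural networks. \emph{Inform. and Comput.} 128, 1996.

\bibitem{Kit03} A.~Yu. Kitaev. Fault-tolerant quantum computation by anyons. \emph{Ann. Physics} 303, 2003.

\bibitem{Koi01} P.~Koiran. The topological entropy of iterated piecewise affine maps is uncomputable. \emph{Discrete Math. Theor. Comput. Sci.} 4, 2001.

\bibitem{KCG94} P.~Koiran, M.~Cosnard and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoret. Comput. Sci.} 132, 1994.

\bibitem{KM99} P.~Koiran and C.~Moore. Closed-form analytic maps in one and two dimensions can simulate universal Turing machines. \emph{Theoret. Comput. Sci.} 210, 1999.

\bibitem{Kor26} M.~Korda. Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058, 2026.

\bibitem{Mil02} J.~Milnor. Is entropy effectively computable? Note, Stony Brook, 2002.

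\bibitem{Moo90} C.~Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.} 64, 1990.

\bibitem{Moo91} C.~Moore. Generalized shifts: unpredictability and undecidability in dynamical systems. \emph{Nonlinearity} 4, 1991.

\bibitem{Moo98} C.~Moore. Finite-dimensional analog computers: flows, maps, and recurrent neural networks. In \emph{Unconventional Models of Computation}, Springer, 1998.

\bibitem{Moos26} M.~Moosbrugger. Positivity is undecidable for polynomial maps. arXiv:2612.22225, 2026.

\bibitem{SLL26} I.~O. Shevchenko, J.~Liu and X.~Liu. Global asymptotic stability of homogeneous polynomial vector fields is undecidable. arXiv:2610.12434, 2026.

\bibitem{SS95} H.~T. Siegelmann and E.~D. Sontag. On the computational power of neural nets. \emph{J. Comput. System Sci.} 50, 1995.

\bibitem{Wal82} P.~Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

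\bibitem{Wei00} K.~Weihrauch. \emph{Computable Analysis: An Introduction}. Springer, 2000.

\end{thebibliography}

\end{document}
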